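\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{definition*}{Definition}

\newcommand{\nid}{\mathrm{N}}
\newcommand{\id}{\mathrm{E}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pre}{{\upharpoonright}}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\C}{C}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\up}{up}
\renewcommand{\mid}{\,|\,}

\begin{document}

\title{The optimal total update for the normalized information distance:\\
deterministic, probabilistic and with oracles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bauwens and Blinnikov showed that a computable sequence of estimates whose limit is within $\eps<1/2$ of the normalized information distance has total variation $\Omega(\log n)$ on some pair of $n$-bit strings. We determine the optimal total variation up to an additive $o(1)$ term. It equals $2a\ln(n/\K(n))+b+o(1)$, where $1-a+a\ln a=2\eps$ and $b$ depends only on~$\eps$. For probabilistic algorithms we determine the optimum up to an additive constant, for every rational precision and success probability.

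We also remove the assumption of computability. For every computable $h$, we characterize the oracles with which total variation $O(h(n))$ can be achieved. In particular, every approximation of bounded total variation computes the halting problem.
\end{abstract}

\section{Introduction}

Let $\K$ denote prefix Kolmogorov complexity. For strings $x$ and $y$, let
\[
\id(x,y)=\max\{\K(x\mid y),\K(y\mid x)\},\qquad
\M(x,y)=\max\{\K(x),\K(y)\},\qquad
\nid(x,y)=\frac{\id(x,y)}{\M(x,y)}.
\]
The function $\id$ is the information distance of~\cite{BGLVZ}, and $\nid$ is the \emph{normalized information distance}, on which clustering by compression is modelled, see~\cite[section 8.4]{LV}. The facts about complexity that we use are collected in appendix~\ref{sec:facts}.

Fix computable integer approximations $\K_t(\cdot)$ and $\K_t(\cdot\mid\cdot)$ that are non-increasing in the \emph{stage}~$t$. They define $\id_t$, $\M_t$ and $\nid_t$. The sequence $\nid_t(x,y)$ converges to $\nid(x,y)$, but it moves both up and down. We ask how much of this movement is necessary.

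\begin{definition*}
An \emph{$\eps$-approximation} is a computable function $f$ with rational values such that for all $x$ and $y$, the limit $\lim_t f(x,y,t)$ exists and is within $\eps$ of $\nid(x,y)$. Its \emph{total update} on $(x,y)$ is $\sum_t|f(x,y,t+1)-f(x,y,t)|$. We write $V_f(n)$ for the maximal total update on a pair of $n$-bit strings.
\end{definition*}

Terwijn, Torenvliet and Vit\'anyi~\cite{TTV} proved that $\nid$ is neither upper nor lower semicomputable. Ambos-Spies, Merkle and Terwijn~\cite{AMT} proved that the number of oscillations of a $0$-approximation is unbounded. Bauwens and Blinnikov~\cite{BB} gave a quantitative version of this, and proved for every $\eps$-approximation with $\eps<1/2$ that
\[
V_f(n)\;\ge\;\tfrac1{100}(1-2\eps)^2\log n\qquad\text{for large }n.
\]
Their Lemma~5.1 has the better constant $(1-2\eps)/(12\log\frac{10}{1-2\eps})$. In the other direction, they showed that $\nid_t$ has total update at most $2\ln n+O(1)$.

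Our first result closes the gap between these bounds. Let $u^+=\max\{u,0\}$, and for $d\ge0$ let
\begin{equation}\label{eq:a}
a(d)\;=\;\sup_{0<q<1}\frac{(1-q-d)^+}{\ln(1/q)}.
\end{equation}
For $d\ge1$ this is~$0$. For $d<1$ it is the unique $a\in(0,1]$ with $1-a+a\ln a=d$. Indeed, for this $a$, the concave function $q\mapsto 1-q-d+a\ln q$ has maximum $0$, attained at $q=a$.

\begin{theorem}\label{th:det}
For every rational $\eps\in[0,1/2)$ there is a real $b$, independent of the optimal machine, such that every $\eps$-approximation $f$ satisfies
\[
V_f(n)\;\ge\;2a(2\eps)\ln\frac n{\K(n)}+b+o(1),
\]
and some $\eps$-approximation satisfies this with equality. For $\eps=0$ the bound is $2\ln(n/\K(n))-1+o(1)$.
\end{theorem}

\noindent
For example, for $\eps=1/4$ the coefficient of $\ln n$ is $0.373\ldots$, while the bounds of~\cite{BB} leave the range from about $0.014$ to~$2$. Since $a(\cdot)$ is continuous, $2a(2\eps)$ is the infimum of the achievable coefficients for irrational $\eps$ as well. For $\eps>0$ we obtain $b$ as a limit and give no closed form.

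\bigskip
\noindent
Next we allow the algorithm to use random bits and to fail.

\begin{definition*}
An \emph{$(\eps,p)$-approximation} is a probabilistic algorithm that on every input $(x,y)$ almost surely prints an infinite sequence of rationals $f(x,y,1),f(x,y,2),\ldots$, which with probability at least $p$ converges to a limit within $\eps$ of $\nid(x,y)$. Here $V_f(n)$ is the maximal \emph{expected} total update on a pair of $n$-bit strings.
\end{definition*}

\begin{theorem}\label{th:prob}
Let $\eps\in[0,1/2)$ and $p\in(0,1]$ be rational. Let $j=\lfloor1/p\rfloor$ and
\[
\gamma\;=\;\max\big\{\,p\cdot a(2\eps/p),\;\;((j+1)p-1)\cdot a(2\eps j)\,\big\}.
\]
Every $(\eps,p)$-approximation satisfies $V_f(n)\ge2\gamma\ln(n/\K(n))-O(1)$, and some $(\eps,p)$-approximation satisfies $V_f(n)\le2\gamma\ln(n/\K(n))+O(1)$.
\end{theorem}

\noindent
If $2\eps j\ge1$, then $j$ intervals of length $2\eps$ cover $[0,1]$, and one can guess one of them blindly. In all other cases $\gamma>0$. Thus any advantage over blind guessing costs a logarithmic total update. For $\eps=0$ the optimal coefficient is~$2p$.

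\bigskip
\noindent
Finally, we consider deterministic approximations that are computable with an oracle~$A$. The distance $\nid$ is not relativized. Since $A$ may be $f$ itself, this covers arbitrary functions~$f$. Let $\C^A$ be plain complexity with oracle $A$, and let $\Omega\pre k$ be the first $k$ bits of Chaitin's halting probability.

\begin{theorem}\label{th:oracle}
Let $\eps\in[0,1/2)$, and let $h$ be a computable function with positive integer values. For every oracle $A$, the following are equivalent.
\begin{itemize}
\item[(i)] Some $A$-computable $\eps$-approximation has $V_f(n)\le O(h(n))$.
\item[(ii)] Some $A$-computable $0$-approximation has $V_f(n)\le O(h(n))$.
\item[(iii)] For some positive integer $c$, we have $\C^A\big(\Omega\pre\lfloor n2^{-ch(n)}\rfloor\,\big|\,n\big)\le\log h(n)+O(1)$.
\end{itemize}
\end{theorem}

\noindent
For the smallest and the largest total updates we obtain the following.

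\begin{theorem}\label{th:ends}
\leavevmode
\begin{itemize}
\item[(a)] For every $\eps\in[0,1/2)$, an oracle computes an $\eps$-approximation with bounded $V_f$ if and only if it computes the halting problem.
\item[(b)] There is an enumerable oracle that does not compute the halting problem and that, for every computable non-decreasing unbounded $h\ge1$, computes a $0$-approximation with $V_f(n)\le O(h(n))$.
\item[(c)] An oracle $A$ computes, for some $\eps\in[0,1/2)$, an $\eps$-approximation with $\limsup_n V_f(n)/\ln n<2a(2\eps)$ if and only if $\C^A(\Omega\pre n\mid n)\le\log\log n+O(1)$.
\end{itemize}
\end{theorem}

\noindent
Items (a) and (b) parallel results of Beigel et al.~\cite{Beigel} on enumerating short lists that contain the complexity of a string.

Our lower bounds build on~\cite{BB}. From that paper we take the use of a game, the unions of product sets on which it is played, and the selection of such sets by averaging. Lowering the numerator and the denominator in turn is the basic idea of both~\cite{AMT} and~\cite{BB}. In our game the two are steered along any prescribed monotone path, with errors whose sum vanishes, and the approximation only influences the timing of the moves. This last property makes the oracle results possible. The upper bounds use the play operator and its known relation to truncated variation~\cite{Loch,GL}, and rainflow counting~\cite{Rychlik}.

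\medskip
\noindent
\emph{Notation.} From now on $\eps\in[0,1/2)$ is rational, $d=2\eps$ and $a=a(d)$. In Theorems~\ref{th:oracle} and~\ref{th:ends} this is no restriction, because we may slightly increase~$\eps$. We write $\log$ for the binary logarithm.

\section{Paths and their values}

\begin{definition*}
Let $0\le\kappa\le n$ be reals. An \emph{$(n,\kappa)$-path} $\pi$ is a sequence of points $(z_0,m_0),\ldots,(z_T,m_T)$, non-increasing in both coordinates, with $0<m_i\le n$ and $0\le z_i\le m_i-\kappa$. Its \emph{ratios} are $r_i=z_i/m_i$, and its \emph{value} is
\[
\val(\pi)=\sum_{i=1}^T\big(|r_i-r_{i-1}|-d\big)^+.
\]
An \emph{integer path} consists of distinct integer points. Its \emph{error} is $\sum_i\eta(m_i)$, where $\eta(m)=5\lceil m^{1/4}\rceil/m\le10m^{-3/4}$.
\end{definition*}

\noindent
A path models successive values of $(\id_t,\M_t)$, and $\kappa$ stands for $\K(n)$. Since $z_i$ does not increase,
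\begin{equation}\label{eq:budget}
\sum_{i:\;r_i>r_{i-1}}\ln\frac{r_i}{r_{i-1}}\;\le\;\ln\frac{m_0}{m_T}.
\end{equation}
The \emph{sawtooth} with levels $\ell_0>\ell_1>\dots>\ell_T\ge\kappa$ is the path
\[
(\ell_0-\kappa,\ell_0),\;(\ell_1-\kappa,\ell_0),\;(\ell_1-\kappa,\ell_1),\;(\ell_2-\kappa,\ell_1),\;\ldots,\;(\ell_T-\kappa,\ell_T).
\]
In its $i$-th tooth, the ratio first falls by $1-\ell_i/\ell_{i-1}$ and then rises by $(1-\kappa/\ell_i)(1-\ell_i/\ell_{i-1})$.

\begin{lemma}\label{lem:paths}
There is a real $b$ that depends only on $d$, with $b=-1$ for $d=0$, such that:
\begin{itemize}
\item[(i)] As $n/\kappa\to\infty$, every $(n,\kappa)$-path has value at most $2a\ln(n/\kappa)+b+o(1)$.
\item[(ii)] Let $\delta>0$. For all integers $n,\kappa$ with $\kappa$ and $n/\kappa$ large enough, some integer $(n,\kappa)$-path has error at most $\delta$ and value at least $2a\ln(n/\kappa)+b-\delta$.
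\end{itemize}
\end{lemma}

\begin{proof}
\emph{Case $d=0$.} The value is $r_0-r_T$ plus twice the sum of the rises. A rise satisfies
\[
r_i-r_{i-1}\;\le\;\frac{z_i}{m_i}-\frac{z_i}{m_{i-1}}\;\le\;\int_{m_i}^{m_{i-1}}\frac{m-\kappa}{m^2}\,\mathrm dm.
\]
The integral from $\kappa$ to $n$ equals $\ln(n/\kappa)-1+\kappa/n$, and (i) follows.

For (ii), take the sawtooth whose levels are all numbers $\kappa+i^2\le n$ with integer $i\ge0$. Its top level is at least $n-2\sqrt n$, its first ratio is $1-o(1)$, and its last ratio is~$0$. The rise between adjacent levels $\ell<\ell'$ differs from the corresponding integral by at most $(\ell'-\ell)^2/\ell^2$. The total difference is at most $\sum_i(2i+1)^2/(\kappa+i^2)^2=O(\kappa^{-1/2})$. The error is $O(\sum_i(\kappa+i^2)^{-3/4})=O(\kappa^{-1/4})$.

\medskip
\emph{Case $d>0$.} Now $0<a<1$. Let $\Phi(L)$ be the supremum of the values of $(L,1)$-paths. By scaling, the supremum for $(n,\kappa)$-paths is $\Phi(n/\kappa)$. Let $\psi(r)=\int_0^r\min\{1,a/\xi\}\,\mathrm d\xi$. Since $\int_0^1(1-a/\xi)^+\mathrm d\xi=d$, we have $v-u-d\le\psi(v)-\psi(u)$ for $0\le u\le v\le1$. Hence the value of a path is at most the total variation of the sequence $\psi(r_i)$. By~\eqref{eq:budget}, the rises of this sequence sum to at most $a\ln L$. Thus $\Phi(L)\le2a\ln L+1$. We define
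\[
b=\limsup_{L\to\infty}\big(\Phi(L)-2a\ln L\big).
\]
This gives (i), once we know that $b>-\infty$.

Fix $L_0>1$ and an $(L_0,1)$-path~$\pi$. For large $L$, let $T=\lceil\ln(L/L_0)/\ln(1/a)\rceil$ and $q=(L_0/L)^{1/T}$. Let $\pi_L$ be the sawtooth with levels $\ell_i=Lq^i$ for $0\le i\le T$, followed by~$\pi$. Since $\sum_{i=1}^T(1-q)/\ell_i\le1/L_0$,
\[
\val(\pi_L)\;\ge\;\val(\pi)+2T(1-q-d)-1/L_0.
\]
We have $q=a+O(1/T)$, and the function $1-q-d+a\ln q$ has a double zero at $q=a$. So $T(1-q-d)=a\ln(L/L_0)-O(1/T)$, and for $L\to\infty$,
\[
\val(\pi_L)-2a\ln L\;\ge\;\val(\pi)-2a\ln L_0-1/L_0-o(1).
\]
In particular $b$ is finite. Choose $L_0$ and $\pi$ such that the right side exceeds $b-\delta/2$ for large~$L$.

Now let $L=n/\kappa$. Multiply the points of $\pi_L$ by $\kappa$, round all coordinates down, and delete repetitions. The result is an integer $(n,\kappa)$-path, and rounding changes the ratio of a point $(z,m)$ by at most $1/\lfloor m\rfloor$. All second coordinates are at least~$\kappa$. Apart from the fixed number of points of $\pi$, there are at most two points on each level, and the levels form a geometric progression whose ratio stays away from~$1$. Hence the loss in value is $O(1/\kappa)$ and the error is $O(\kappa^{-3/4})$, uniformly in~$L$. This proves~(ii).
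\end{proof}

\section{Lazy approximations have small total update}\label{sec:lazy}

Let $x$ and $y$ have length~$n$. Call a stage $t$ \emph{sound} for $(x,y)$ if
\[
\M_t(x,y)\le n+\sqrt n\qquad\text{and}\qquad\id_t(x,y)\le\M_t(x,y)-\K_t(n)+\sqrt{\K_t(n)}.
\]
This property is decidable. If $n$ is large, then all large stages are sound, by~\eqref{eq:gap} in the appendix. On the finitely many pairs of equal small length, and on pairs of unequal length, all our approximations simply print~$\nid_t$.

Let $n'=n+\sqrt n$ and $\kappa'=\K(n)-\sqrt{\K(n)}$. The function $k-\sqrt k$ increases for $k\ge1$. Therefore the points $(\id_t,\M_t)$, taken at any finite increasing sequence of sound stages, form an $(n',\kappa')$-path. Note that
\begin{equation}\label{eq:prime}
\ln(n'/\kappa')=\ln(n/\K(n))+o(1).
\end{equation}
The \emph{sound ratios} $r_0,r_1,\ldots$ of $(x,y)$ are the values of $\nid_t(x,y)$ at the sound stages. They form a computable sequence in $[0,1]$ that is eventually equal to $\nid(x,y)$.

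\medskip
\noindent
\emph{The lazy tracker.} Let $s_0,s_1,\ldots$ be an eventually constant sequence in a closed interval~$J$. Put $s_{-1}=\max J$ and $g_{-1}=s_{-1}-\eps$. For $i\ge0$, let $g_i$ be the point of $[s_i-\eps,s_i+\eps]$ that is nearest to~$g_{i-1}$.

After a downward move we have $g_i=s_i+\eps$, and after an upward move $g_i=s_i-\eps$. The first move, if any, is downward. Group the nonzero moves into maximal \emph{runs} with the same direction. Let $i_l$ be the index at which the $l$-th run ends, and let $i_0=-1$. Then
\begin{equation}\label{eq:runs}
g_{i_l}=s_{i_l}+\eps\quad\text{for odd }l,\qquad g_{i_l}=s_{i_l}-\eps\quad\text{for even }l.
\end{equation}
Hence the $l$-th run has length $|s_{i_l}-s_{i_{l-1}}|-d$.

\begin{proof}[Proof of the upper bound in Theorem~\ref{th:det}]
Let $f$ print the lazy tracker of the sound ratios, with $J=[0,1]$. This is an $\eps$-approximation. Consider the $(n',\kappa')$-path that starts at $(n'-\kappa',n')$ and continues with the points at which runs end. Its first ratio differs from $s_{-1}=1$ by $\kappa'/n'$. So the total update is at most the value of this path plus $\kappa'/n'=o(1)$. Apply Lemma~\ref{lem:paths}(i) and~\eqref{eq:prime}.
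\end{proof}

\section{Forcing a path, the game and a winning strategy}

A set $G$ of pairs of $n$-bit strings has \emph{type} $(z,w)$ if it is a union of $2^{w-z}$ products $X_l\times Y_l$, where the sets $X_l$ are pairwise disjoint, the sets $Y_l$ are pairwise disjoint, and all have size~$2^z$. Given $G$, each coordinate of a pair is specified by $w$ bits, and by $z$ bits if the other coordinate is known. Thus for all $(x,y)\in G$,
\begin{equation}\label{eq:describe}
\M(x,y)\le\K(G)+w+O(1)\qquad\text{and}\qquad\id(x,y)\le\K(G\mid n)+z+O(1).
\end{equation}
Let $c_0$ be the constant in~\eqref{eq:count} in the appendix.

\medskip
\noindent
\emph{Description of the game.} The parameters are integers $n$ and $\kappa$, an integer $(n,\kappa)$-path $(z_i,m_i)_{i\le T}$, and positive integers $e_0,\ldots,e_T$, called \emph{slacks}. There are rounds $i=0,\ldots,T$. In round $i$, Alice names a set $G_i$ of type $(z_i,m_i-\kappa)$, which for $i>0$ must be a subset of~$G_{i-1}$. Then Bob marks at most a fraction $(c_0+1)2^{-e_i}$ of the pairs in~$G_i$. Marks are permanent. Alice wins if at the end $G_T$ contains an unmarked pair.

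We call the parameters \emph{admissible} if $\kappa\le\K(n)$, $e_i\le m_i/2$ for all $i$, and $(c_0+1)\sum_i2^{-e_i}<1$.

\medskip
\noindent
\emph{Alice's strategy.} Among the allowed sets, she names the first one with the least number of marked pairs.

\begin{lemma}\label{lem:win}
For admissible parameters, this strategy wins.
\end{lemma}

\begin{proof}
Let $G$ have type $(z,w)$, and let $z'\le z$ and $z'\le w'\le w$. Cut each $X_l$ and each $Y_l$ into pieces of size $2^{z'}$, and match the pieces of $X_l$ with those of~$Y_l$. Keeping $2^{w'-z'}$ of the resulting products gives a subset of type $(z',w')$. Hence Alice always has a move.

Apply to this subset a random permutation $\sigma$ of the indices $l$, together with random bijections $X_l\to X_{\sigma(l)}$ and $Y_l\to Y_{\sigma(l)}$, all uniform and independent. The type is preserved, and each pair is sent to a uniformly random pair of~$G$. So in some subset of type $(z',w')$ the fraction of marked pairs is at most that in~$G$. Therefore Alice's moves never increase this fraction, and Bob's moves increase it by less than $1$ in total.
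\end{proof}

\noindent
\emph{Bob's strategy with stages $t_0,\ldots,t_T$.} In round $i$ he marks all $(x,y)\in G_i$ for which
\[
\K_{t_i}(x)<m_i-e_i\qquad\text{or}\qquad\K_{t_i}(y\mid x)<z_i-e_i.
\]
We always let these two strategies play against each other. Then $G_i$ is computable from the parameters and $t_0,\ldots,t_{i-1}$. We say that a stage $s$ \emph{confirms} $G_i$ if $\M_s\le m_i+e_i$ and $\id_s\le z_i+e_i$ on all pairs of~$G_i$.

\begin{lemma}\label{lem:force}
For admissible parameters and arbitrary stages $t_0,\ldots,t_T$, there is a pair $(x,y)\in G_T$ such that for every $i$ and every stage $s\le t_i$ that confirms $G_i$,
\[
|\nid_s(x,y)-r_i|\;\le\;4e_i/m_i.
\]
\end{lemma}

\begin{proof}
We check that Bob's moves are legal. The first coordinate of a random pair in $G_i$ is uniform over $2^{m_i-\kappa}$ strings. By~\eqref{eq:count} and $\kappa\le\K(n)$, his first condition holds for a fraction at most $c_02^{-e_i}$. Given $x$, the second coordinate is uniform over $2^{z_i}$ strings, so the second condition holds for a fraction at most~$2^{-e_i}$.

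By Lemma~\ref{lem:win}, some $(x,y)\in G_T$ is unmarked. For $s\le t_i$ we have $\K_s\ge\K_{t_i}$. If $s$ also confirms $G_i$, then on this pair $|\id_s-z_i|\le e_i$ and $|\M_s-m_i|\le e_i$. Hence
\[
\Big|\frac{\id_s}{\M_s}-\frac{z_i}{m_i}\Big|\;\le\;\frac{e_i(m_i+z_i)}{(m_i-e_i)\,m_i}\;\le\;\frac{4e_i}{m_i}.\qedhere
\]
\end{proof}

\section{Total update of $\eps$-approximations, the lower bound}

\begin{proposition}\label{prop:follow}
Let $f$ be an $(\eps,p)$-approximation with rational~$p$. Suppose that a partial computable function maps $(n,\kappa)$ to an integer $(n,\kappa)$-path, and is defined on $(n,\K(n))$ for large~$n$. For large $n$, consider the path for $\kappa=\K(n)$. There are $n$-bit strings $x,y$ and stages $t_0<\dots<t_T$ such that for all $i$,
\[
\Pr\big[\,|f(x,y,t_i)-r_i|\le\eps+\eta(m_i)\,\big]\;\ge\;p-\eta(m_i).
\]
\end{proposition}

\begin{proof}
We use the slacks $e_i=\lceil m_i^{1/4}\rceil$. The points of the path are distinct, so $\sum_i2^{-e_i}\le\sum_{m\ge\kappa}(m+1)2^{-m^{1/4}}$. Since $\kappa=\K(n)\to\infty$, the parameters are admissible for large~$n$.

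After Alice has named $G_i$, Bob searches for a stage $t$, larger than his previous stages, that confirms $G_i$ and satisfies
\begin{equation}\label{eq:search}
\Pr\big[\,|f(x,y,t)-\nid_t(x,y)|\le\eps+1/m_i\,\big]\;>\;p-1/m_i\qquad\text{for all }(x,y)\in G_i.
\end{equation}
These probabilities are lower semicomputable, so he can enumerate such stages. Let $t_i$ be the first one he finds. The whole run is generated by one algorithm from $n$ and~$\kappa$.

We show that the search in round $i$ terminates if the previous ones did. A shortest program for $n$ provides both $n$ and $\kappa$, and the point $(z_i,m_i)$ determines~$i$. Since $\kappa,z_i\le m_i$, we obtain
\[
\K(G_i)\le\kappa+O(\log m_i)\qquad\text{and}\qquad\K(G_i\mid n)\le O(\log m_i),
\]
with constants independent of $n$ and~$i$. By~\eqref{eq:describe}, we have $\M\le m_i+O(\log m_i)$ and $\id\le z_i+O(\log m_i)$ on~$G_i$. For large $n$ the logarithmic terms are at most $e_i$, because $m_i\ge\K(n)$. Thus all large stages confirm~$G_i$. They also satisfy~\eqref{eq:search}, by Fatou's lemma and because $\nid_t=\nid$ on $G_i$ for large~$t$.

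Finally, take the pair of Lemma~\ref{lem:force} and use $s=t_i$. The statement follows from~\eqref{eq:search} and $(4e_i+1)/m_i\le\eta(m_i)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{th:det}]
Fix a rational $\delta>0$. Values and errors of integer paths are rational. So, given $n$ and $\kappa$, exhaustive search finds a path of maximal value among the integer $(n,\kappa)$-paths with error at most~$\delta$. Apply Proposition~\ref{prop:follow} with $p=1$. Since $f$ is deterministic, $|f(x,y,t_i)-r_i|\le\eps+\eta(m_i)$ for all~$i$. Therefore
\[
|f(x,y,t_i)-f(x,y,t_{i-1})|\;\ge\;(|r_i-r_{i-1}|-d)^+-\eta(m_i)-\eta(m_{i-1}).
\]
We sum over $i$ and use Lemma~\ref{lem:paths}(ii). For large $n$ this gives $V_f(n)\ge2a\ln(n/\K(n))+b-3\delta$.
\end{proof}

\section{Probabilistic approximations, the lower bound}

We let the ratio sweep slowly through an interval. The approximation must then come close to each point of the interval with probability almost~$p$. Recall that $j=\lfloor1/p\rfloor$, so $0<(j+1)p-1\le p$. Let
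\[
\varphi(\lambda)=\max\big\{p\lambda-d,\;((j+1)p-1)(\lambda-jd)\big\}.
\]
This function is increasing and $1$-Lipschitz. By~\eqref{eq:a}, we have $\gamma=\sup_{0<q<1}\varphi(1-q)^+/\ln(1/q)$.

\begin{lemma}\label{lem:cover}
Let $I$ be a random interval of length $d+\Delta$, where $\Delta\ge0$ is random, and let $\zeta\ge0$. Suppose that each point of a fixed interval of length $\lambda\le1$ belongs to $I$ with probability at least $p-\zeta$. Then $\mathbb E\,\Delta\ge\varphi(\lambda)-\zeta$.
\end{lemma}

\begin{proof}
Let the fixed interval be $[0,\lambda]$. Integration over it gives $d+\mathbb E\,\Delta\ge p\lambda-\zeta$, which handles the first term of~$\varphi$.

Let $\delta=\lambda-jd$. If $\delta\le0$, the second term is not positive. If $\delta\ge d$, the first term exceeds the second by $(1-jp)(\delta-d)\ge0$. Otherwise, consider $S=\bigcup_{i=0}^j[i\cdot d,\,i\cdot d+\delta]\subseteq[0,\lambda]$. An interval of length $d$ meets $S$ in measure at most $\delta$, so $I$ meets $S$ in measure at most $\delta+\Delta$. Integration over $S$ gives $\delta+\mathbb E\,\Delta\ge p(j+1)\delta-\zeta$.
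\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{th:prob}]
Consider a sawtooth with integer levels $\ell_i$ that are computed from $n$ and~$\kappa$. Insert all integer points on its horizontal and vertical segments, and apply Proposition~\ref{prop:follow}. Let $\zeta_i=10\ell_i^{-3/4}$. In the $i$-th tooth, all points satisfy $\eta(m)\le\zeta_i$, and consecutive ratios differ by at most $1/\ell_i\le\zeta_i$.

Consider the fall or the rise of this tooth, and let $\lambda$ be its size. Take the smallest interval that contains the values of $f(x,y,\cdot)$ at the corresponding stages, and extend it by $\eps+2\zeta_i$ on both sides. The result contains each point of the swept interval with probability at least $p-\zeta_i$. By Lemma~\ref{lem:cover}, the expected update during these stages is at least $\varphi(\lambda)-5\zeta_i$. The time intervals of different falls and rises share at most an endpoint, so these bounds add up.

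If $d=0$, then $\gamma=p$ and $\varphi(\lambda)=p\lambda$. We use the levels $\kappa+i^2$ from Lemma~\ref{lem:paths}. The sizes $\lambda$ sum to $2\ln(n/\kappa)-O(1)$ and the $\zeta_i$ sum to $O(1)$, which gives the bound.

Let $d>0$. We may assume $\gamma>0$. Then $\varphi(1-q)=\gamma\ln(1/q)$ for a computable $q\in(0,1)$, namely $a(d/p)$ or $a(jd)$. Let $\ell_0=n$, and compute integers $\ell_i$ within $1$ of $nq^i$ as long as they are at least~$\kappa$. There are $\ln(n/\kappa)/\ln(1/q)-O(1)$ teeth. In the $i$-th tooth, both the fall and the rise are at least $1-q-O(\kappa/\ell_i)$. Hence it contributes $2\gamma\ln(1/q)-O(\kappa/\ell_i+\zeta_i)$. These error terms sum to~$O(1)$.
\end{proof}

\section{Probabilistic approximations, the upper bound}

The algorithm divides $[0,1]$ into closed intervals, called \emph{zones}, selects one at random, and tracks the ratio only inside this zone. For a division $P$ and for $u\le v$, let
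\[
g_P(u,v)=\sum_{J\in P}\big(|J\cap[u,v]|-d\big)^+,
\]
where $|\cdot|$ denotes length. Write $1/p=j+\theta$ with $0\le\theta<1$. Then
\[
\gamma/p=\max\{a((j+\theta)d),\;(1-\theta)\,a(jd)\}.
\]

\begin{lemma}\label{lem:zones}
There are divisions $P$ and $Q$ of $[0,1]$ into $j$ and $j+1$ zones with computable endpoints, such that for all $0<u\le v\le1$,
\[
(1-\theta)\,g_P(u,v)+\theta\,g_Q(u,v)\;\le\;(\gamma/p)\ln(v/u).
\]
\end{lemma}

\begin{proof}
If $d=0$ or $jd\ge1$, zones of equal length suffice, because the left side is then $v-u$ or $0$, respectively. Assume $0<jd<1$, and let $\alpha=a(jd)$.

For $\sigma\in[0,1]$, let $\mu_\sigma$ be the measure on $[0,1]$ with density $(1-\sigma/\xi)^+$. We have $v-u-\sigma\ln(v/u)\le\mu_\sigma[u,v]$, with equality if $u\ge\sigma$. Thus
\begin{equation}\label{eq:zone}
(v-u-d)^+\le\sigma\ln(v/u)\qquad\text{if $[u,v]$ lies in a zone of $\mu_\sigma$-measure $d$.}
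\end{equation}
We have $\mu_\alpha[0,1]=\mu_\alpha[\alpha,1]=jd$. Let $P$ consist of $j$ zones of $\mu_\alpha$-measure $d$, and let $[0,w_P]$ be the lowest one. By~\eqref{eq:zone}, $g_P(u,v)\le\alpha\ln(v/u)$. This settles the case $\theta=0$.

For $\theta>0$, define $\beta$ by $(1-\theta)\alpha+\theta\beta=\gamma/p$. Then $0\le\beta\le\alpha$, and hence $\mu_\beta[\alpha,1]\ge jd$. To obtain $Q$, we cut off $j$ zones of $\mu_\beta$-measure $d$, starting from the top. The remaining zone is $[0,w_Q]$ with $w_Q\ge\alpha$. All cut points solve strictly monotone computable equations and are therefore computable. The measures of the upper zones give
\begin{equation}\label{eq:tops}
1-w_P-(j-1)d=\alpha\ln(1/w_P)\qquad\text{and}\qquad1-w_Q-jd=\beta\ln(1/w_Q).
\end{equation}
Let
\[
R_P(u)=w_P-u-d-\alpha\ln(w_P/u)\qquad\text{and}\qquad R_Q(u)=w_Q-u-d-\beta\ln(w_Q/u).
\]
By~\eqref{eq:tops} and $\gamma/p\ge a((j+\theta)d)$, we have for all $u\in(0,1]$
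\begin{equation}\label{eq:mix}
(1-\theta)R_P(u)+\theta R_Q(u)\;=\;1-u-(j+\theta)d-(\gamma/p)\ln(1/u)\;\le\;0.
\end{equation}
Since $R_P(\alpha)=0$, this implies $R_Q(\alpha)\le0$. Hence $\mu_\alpha[\alpha,w_Q]\le\mu_\beta[\alpha,w_Q]\le d$, and we conclude that $\alpha\le w_Q\le w_P$.

We now prove the inequality of the lemma. If $\min\{v,w_Q\}\le u+d$, then the lowest zone of $Q$ contributes nothing. So $g_Q(u,v)\le\beta\ln(v/u)$ by~\eqref{eq:zone}, and we are done.

If $u+d<v<w_Q$, then $g_P$ and $g_Q$ both equal $v-u-d$. Multiplying $u$ and $v$ by $w_Q/v$ increases the left side and preserves the right side. Thus it remains to consider $u+d<w_Q\le v$. Let $w=\min\{v,w_P\}$. Applying~\eqref{eq:zone} to all zones except the lowest, we get
\begin{align*}
g_Q(u,v)-\beta\ln(v/u)&\;\le\;R_Q(u),\\
g_P(u,v)-\alpha\ln(v/u)&\;\le\;w-u-d-\alpha\ln(w/u)\;\le\;R_P(u).
\end{align*}
The last step holds because $w-\alpha\ln w$ increases for $w\ge\alpha$. The lemma follows from~\eqref{eq:mix}.
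\end{proof}

To pass from single intervals to sequences we use the rainflow decomposition, see~\cite{Rychlik}. We include a proof. For a finite sequence in $[0,1]$ and $0\le u\le v\le1$, call a term \emph{low} if it is less than $u$ and \emph{high} if it exceeds~$v$. Let $\up(u,v)$ be the number of times that a low term is directly followed by a high one, after all other terms are deleted.

\begin{lemma}\label{lem:rain}
For every finite sequence in $[0,1]$ there is a finite family of intervals $[u_l,v_l]\subseteq[0,1]$ such that $\up(u,v)=\#\{l:u_l<u\le v<v_l\}$ for all $0\le u\le v\le1$.
\end{lemma}

\begin{proof}
Prepend $3$ and append $-2$. Delete repetitions and terms that lie between their neighbours, until the steps alternate in direction. This does not change $\up$. If only $3,-2$ remains, take the empty family.

Otherwise, consider a shortest step, with endpoints $u'<v'$. It is neither the first nor the last step, and the adjacent steps are at least as long. So it occurs as $B,u',v',B'$ or as $B',v',u',B$, with $B'\le u'$ and $v'\le B$. Delete $u'$ and~$v'$. If $u'$ is low and $v'$ is high, then $\up(u,v)$ decreases by~$1$. Otherwise, the deleted terms include either no high term or no low term. In the first case they can only be low if $B'$ is low, and in the second they can only be high if $B$ is high. So $\up(u,v)$ is unchanged. Add $[u',v']$ to the family and continue by induction.
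\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{th:prob}]
Select a zone $J$ at random, giving probability $p(1-\theta)$ to each zone of $P$ and $p\theta$ to each zone of~$Q$. These probabilities sum to $p(j+\theta)=1$. Let $r_i$ be the sound ratios of $(x,y)$, and let $s_i$ be the point of $J$ nearest to~$r_i$. Print the lazy tracker of the sequence $s_i$ in $J$, with the $i$-th term computed to precision~$2^{-i}$. This rounding adds $O(1)$ to the total update. The limit is within $\eps$ of $\nid(x,y)$ whenever $\nid(x,y)\in J$, which has probability at least $p(1-\theta)+p\theta=p$.

Apply Lemma~\ref{lem:rain} to the sound ratios, up to the point from which they are constant. By~\eqref{eq:budget},
\[
\sum_l\ln\frac{v_l}{u_l}\;=\;\int_0^1\up(\xi,\xi)\,\frac{\mathrm d\xi}\xi\;=\;\sum_{i:\;r_i>r_{i-1}}\ln\frac{r_i}{r_{i-1}}\;\le\;\ln\frac{n'}{\kappa'}.
\]
Suppose $\xi$ lies strictly between the endpoints of an upward run of the tracker. By~\eqref{eq:runs}, we have $[\xi-\eps,\xi+\eps]\subseteq J$, and the ratio passes from below $\xi-\eps$ to above $\xi+\eps$ between the ends of the previous run and this one. So at most $\up(\xi-\eps,\xi+\eps)$ upward runs pass through~$\xi$. Integrating over all $\xi$ with $[\xi-\eps,\xi+\eps]\subseteq J$, we find that the tracker moves upward by at most $\sum_l(|J\cap[u_l,v_l]|-d)^+$ in total.

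Its downward movement exceeds its upward movement by at most~$1$. By Lemma~\ref{lem:zones}, the expected total update is at most
\[
O(1)+2p\sum_l\big((1-\theta)g_P(u_l,v_l)+\theta g_Q(u_l,v_l)\big)\;\le\;O(1)+2\gamma\ln(n'/\kappa').
\]
Together with~\eqref{eq:prime}, this proves the theorem.
\end{proof}

\section{Approximations with an oracle}

If $f$ is not computable, then Bob's search in Proposition~\ref{prop:follow} is not computable either, and the sets $G_i$ need not be simple. Instead, we run the game for all choices of stages at which the first $k$ bits of the approximation of $\Omega$ change. Either $f$ reacts between many of these stages, and then it has a large total update, or it does not, and then it provides a short list containing $\Omega\pre k$.

\begin{lemma}\label{lem:list}
Let $f$ be an $A$-computable $\eps$-approximation, and let $q,\delta\in(0,1)$ be rational. There is a constant $D$ such that for all positive integers $n,k,T$ with
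\[
nq^T\ge D\,(Tk+\log n)\qquad\text{and}\qquad V_f(n)<2T(1-q-d-\delta),
\]
we have $\C^A(\Omega\pre k\mid n,k,T)\le\log T+O(1)$.
\end{lemma}

\begin{proof}
We play the game with $\kappa=0$ on the sawtooth with levels $\ell_i=\lfloor nq^i\rfloor$ for $0\le i\le T$. It has rounds $0,\ldots,2T$. The ratios are alternately equal to $1$ and at most $q+1/\ell_T$. All slacks are equal to an integer $e\le n$, which we choose below.

For a $k$-bit string $\omega$, let $\tau(\omega)$ be the first stage $t$ with $\Omega_t\ge0.\omega$, if there is one. Consider a sequence $\bar\omega=(\omega_0,\ldots,\omega_{i-1})$ of $k$-bit strings on which $\tau$ is defined, with $0\le i\le2T$. Let $G(\bar\omega)$ be Alice's set in round $i$ if Bob has used the stages $\tau(\omega_0),\ldots,\tau(\omega_{i-1})$. It is computable \emph{without the oracle} from $n,k,T,e$ and~$\bar\omega$. Hence its complexity is $O(Tk+\log n)$, with a constant that does not depend on~$e$.

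Let $e=c\,(Tk+\lceil\log n\rceil)$ for a large integer constant~$c$. By~\eqref{eq:describe}, each $G(\bar\omega)$ is confirmed by all large stages. Also $(c_0+1)(2T+1)2^{-e}<1$. Now choose $D$ so large that the levels are distinct and $9e/\ell_T\le\delta/2$. Then $e\le n$ and the parameters are admissible.

Call a stage $s$ \emph{good} if
\begin{itemize}
\item $|f(x,y,s)-\nid_s(x,y)|\le\eps+\delta/4$ for all $n$-bit $x$ and $y$, and
\item $s$ confirms $G(\bar\omega)$ for every $\bar\omega$ as above whose entries all satisfy $\tau(\omega)\le s$.
\end{itemize}
Given $n,k,T$, this is decidable with oracle~$A$. There are finitely many sequences $\bar\omega$, so all large stages are good. Hence the set $W=\{\Omega_s\pre k:s\text{ is good}\}$ can be enumerated with oracle $A$ and contains $\Omega\pre k$. It suffices to show that $|W|\le2T+1$.

Suppose that $s_0<\dots<s_{2T+1}$ are good stages with distinct strings $\Omega_{s_i}\pre k$. For $i\le2T$, let $\omega_i=\Omega_{s_{i+1}}\pre k$ and $t_i=\tau(\omega_i)$. Since $\Omega_t$ is non-decreasing, $s_i<t_i\le s_{i+1}$. Let Bob use the stages $t_0,\ldots,t_{2T}$. Then $G_i=G(\omega_0,\ldots,\omega_{i-1})$, and the good stage $s_i$ confirms this set. By Lemma~\ref{lem:force}, some pair satisfies
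\[
|f(x,y,s_i)-r_i|\;\le\;\eps+\delta/4+4e/\ell_T\qquad\text{for all }i\le2T.
\]
So in each of the $2T$ steps, $f(x,y,\cdot)$ moves by at least $1-q-d-\delta/2-9e/\ell_T\ge1-q-d-\delta$. This contradicts the assumption on $V_f(n)$.
\end{proof}

In the other direction, a short list allows the approximation to skip most stages. We say that a pair has \emph{settled} at stage $t$ if $\id_t=\id$ and $\M_t=\M$ on this pair.

\begin{lemma}\label{lem:skip}
There is a positive integer $c_1$ with the following property. Suppose that $k$ is a computable function, $H\ge1$, and $\C^A(\Omega\pre k(n)\mid n)\le\log H(n)+O(1)$. Given $n$, one can compute with oracle $A$ a non-decreasing infinite sequence of stages with $O(H(n))$ distinct values, such that at its final value every pair with $\M(x,y)\le k(n)/c_1$ has settled.
\end{lemma}

\begin{proof}
The first stage at which $(x,y)$ has settled is computable from $x$, $y$, $\id(x,y)$ and $\M(x,y)$. Hence its complexity is at most $c_1\M(x,y)$ for some constant~$c_1$. Run the $O(H(n))$ programs of length at most $\log H(n)+O(1)$ on input $n$ with oracle~$A$. Apply the partial function $B$ from appendix~\ref{sec:facts} to their outputs, in parallel. At each step, print the largest result found so far, or $1$ if there is none. The final value is at least $B(\Omega\pre k(n))$.
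\end{proof}

\noindent
Given such a sequence, the \emph{skipping approximation} prints, for each of its terms $s$, the value $\nid_t(x,y)$ at the first sound stage $t\ge s$. For large $n$ it changes $O(H(n))$ times, its values lie in $[0,1]$, and it converges to $\nid(x,y)$ if $\M(x,y)\le k(n)/c_1$.

\begin{proof}[Proof of Theorem~\ref{th:oracle}]
Clearly (ii) implies (i). We write $h=h(n)$ and $k=\lfloor n2^{-ch}\rfloor$.

\emph{(i) implies (iii).} Let $q=\delta=(1-d)/3$, so that $1-q-d-\delta>0$. Let $T=c_2h$, where the integer $c_2$ is so large that the condition on $V_f(n)$ in Lemma~\ref{lem:list} holds. Choose $c_3$ with $q^T\ge2^{-c_3h}$, and let $c\ge2c_3$ be large. If $k=0$, the bound in (iii) is trivial. If $k\ge1$, then $2^{ch}\le n$, and hence
\[
nq^T\ge\sqrt n\qquad\text{and}\qquad nq^T\ge2^{(c-c_3)h}k\ge2DTk.
\]
Thus Lemma~\ref{lem:list} applies for large~$n$. Since $k$ and $T$ are computable from $n$, we obtain~(iii).

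\emph{(iii) implies (ii).} Print the sound ratios as long as $\M_t(x,y)>k/c_1$. If this condition ever fails, switch to the skipping approximation for $H=h$. In both cases the limit is $\nid(x,y)$. A rise from $u$ to $v\le1$ has size at most $\ln(v/u)$. So by~\eqref{eq:budget}, the update before the switch is at most $1+2\ln(n'/\max\{1,k/c_1\})=O(h)$. Afterwards there are $O(h)$ changes, each of size at most~$1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ends}]
(a) With the halting problem one computes $\nid$ exactly. Conversely, apply Theorem~\ref{th:oracle} with $h=1$, and take $n=2^ck$ in~(iii). We find that $\C^A(\Omega\pre k\mid k)$ is bounded. By Meyer's theorem (appendix~\ref{sec:facts}), $A$ computes $\Omega$ and hence the halting problem.

(b) Let $A$ be the enumerable set from appendix~\ref{sec:facts}, and let $n_i$ be the least $n$ with $h(n)\ge2^i$. The string $\Omega\pre n_i$ is computable from $i$ with the halting problem, so $\K^A(\Omega\pre n_i)\le i+O(1)$. For $i=\lfloor\log h(n)\rfloor+1$ we have $n_i>n$. Hence $\C^A(\Omega\pre n\mid n)\le\log h(n)+O(1)$, which implies condition (iii) of Theorem~\ref{th:oracle}.

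(c) Suppose that $\limsup V_f(n)/\ln n<2a$. By~\eqref{eq:a}, there are rationals $q,\delta\in(0,1)$ and an integer $c>2$ with
\[
\limsup_n\frac{V_f(n)}{\ln n}\;<\;\Big(1-\frac2c\Big)\,\frac{2(1-q-d-\delta)}{\ln(1/q)}.
\]
Given $k$, let $n=k^c$ and let $T$ be maximal with $nq^T\ge k^2$. Then $T=(1-2/c)\ln n/\ln(1/q)-O(1)$. For large $k$, both conditions of Lemma~\ref{lem:list} hold, and we obtain $\C^A(\Omega\pre k\mid k)\le\log\log k+O(1)$.

Conversely, assume this bound, and apply Lemma~\ref{lem:skip} with $k(n)=2c_1n$ and $H(n)=\log(n+2)$. For large $n$, the skipping approximation converges to $\nid$ on all pairs of $n$-bit strings, and it has at most $\lambda\ln n$ rises for some constant $\lambda>0$. A rise from $u$ to $v\le1$ has size at most $1-\exp(-\xi)$, where $\xi=\ln(v/u)$. By~\eqref{eq:budget}, these numbers $\xi$ sum to at most $\ln(n'/\kappa')\le\ln n$. By concavity,
\[
V_f(n)\;\le\;1+2\lambda\big(1-\exp(-1/\lambda)\big)\ln n.
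\]
The coefficient is less than $2=2a(0)$.
\end{proof}

\appendix

\section{Facts about Kolmogorov complexity}\label{sec:facts}

\emph{Prefix complexity}, see~\cite{LV}. We have $\K(n)\le O(\log n)$ and $\K(n)\to\infty$. For $n$-bit $x$ we have $\K(x)\le n+O(\log n)$, and symmetry of information gives
\[
\K(x)=\K(n)+\K(x\mid n,\K(n))+O(1).
\]
If $y$ also has length $n$, then $\K(x\mid y)\le\K(x\mid n,\K(n))+O(\log\K(n))$ for large~$n$. Hence
\begin{equation}\label{eq:gap}
\id(x,y)\;\le\;\M(x,y)-\K(n)+O(\log\K(n)).
\end{equation}
By counting programs with condition $(n,\K(n))$, we also obtain a constant $c_0$ such that for all $n$ and $m$,
\begin{equation}\label{eq:count}
\#\{x\in\{0,1\}^n:\K(x)<m\}\;\le\;c_0\,2^{m-\K(n)}.
\end{equation}

\medskip
\noindent
\emph{The halting probability}, see~\cite{LV,Nies}. The number $\Omega$ is the halting probability of the machine that defines~$\K$. It is irrational, computes the halting problem, and is the limit of a computable non-decreasing sequence of rationals $\Omega_t\in[0,1)$. We write $\Omega_t\pre k$ for the $k$-bit representation of $\lfloor2^k\Omega_t\rfloor$, which equals $\Omega\pre k$ for large~$t$. From $\Omega\pre k$ one can decide which programs of length at most $k$ halt. Thus there is a partial computable function $B$, defined on all strings $\Omega\pre k$, such that $B(\Omega\pre k)\ge t$ whenever $\K(t)\le k$.

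\medskip
\noindent
\emph{Oracles.} The following two results are used only for Theorem~\ref{th:ends}(a) and~(b).
\begin{itemize}
\item If $\C^A(\omega\pre k\mid k)$ is bounded for an infinite sequence $\omega$, then $\omega$ is computable with oracle~$A$. This is the relativized form of Meyer's theorem, published in~\cite{Loveland}.
\item There is an enumerable set $A$ that does not compute the halting problem $\emptyset'$ and satisfies $\K^A(x)\le\K^{\emptyset'}(x)+O(1)$ for all~$x$. It is obtained by applying pseudo-jump inversion to the construction of a noncomputable set that is low for~$\K$, see~\cite{Beigel,KMS} and~\cite[section 6.3]{Nies}.
\end{itemize}

\end{document}
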